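\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Br}{Br}

\title{Optimal Black-Box Reductions for Separable Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cost sharing game with delays, each of $n$ players selects a set of resources. The
cost of a resource is divided among its users, while delays are borne individually. A
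\emph{black-box reduction} converts a given profile into a pure Nash equilibrium of a
separable cost sharing protocol. Its \emph{loss} is the factor by which the total cost may
grow. Harks, Hoefer, Huber and Surek gave polynomial-time reductions with loss $1$ for
three special classes of games.

We give a polynomial-time reduction for \emph{all} games with subadditive costs in which a
single player can optimize efficiently. Its loss is the harmonic number $H_n$. For
connection games in arbitrary graphs, we lower the loss to
\[
\Lambda_n=\tfrac12\sum_{j\ge0}\bigl(1-(1-2^{-j})^n\bigr)=\tfrac12\log_2 n+O(1).
\]
Both factors are best possible for every $n$, regardless of running time: they equal the
price of stability of separable protocols for general set systems and for directed graphs
with delays, respectively. Finally, we show that a class of strategy spaces admits loss $1$
if and only if it consists entirely of matroids or entirely of series-parallel path systems.
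For the latter we obtain polynomial running time with all subadditive costs, which had been
left open for concave costs.
\end{abstract}

\section{Introduction}

When selfish agents build a common infrastructure, the rule that divides its cost
determines which solutions are stable. A \emph{separable} protocol divides the cost of each
resource exactly among its users, in a way that depends only on who these users are. The
designer may tailor the protocol to the instance, and would like a cheap solution to become
a pure Nash equilibrium (PNE). This design problem is due to Chen, Roughgarden and
Valiant~\cite{CRV}. The ratio between the cost of the best achievable PNE and the optimal
cost is the price of stability (PoS).

For fixed resource costs, equal sharing yields a PoS of at most
$H_n=1+\frac12+\dots+\frac1n$~\cite{ADKTWR}. This benchmark has two weaknesses. It is not
algorithmic, as finding a PNE under equal sharing is \textsf{PLS}-hard~\cite{Syr}. It also
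makes no use of the designer's freedom, so one may hope for much better bounds.

Harks, Hoefer, Huber and Surek~\cite{HHHS} addressed both points through \emph{black-box
reductions}. Given any profile, their algorithms find in polynomial time a profile of no
larger cost, together with a separable protocol under which it is a PNE. They cover matroid
games with subadditive costs and delays, single-source connection games with fixed costs and
no delays, and connection games on $n$-series-parallel graphs with fixed costs and delays.
They also show that such a reduction cannot exist for slightly more general graphs. This
raises the question of how much an efficient reduction must lose outside these domains. We
answer it exactly, both for arbitrary set systems and for connection games with delays in
arbitrary directed graphs.

\subsection{Our Results}

A reduction has \emph{loss} $\alpha$ if its output costs at most $\alpha$ times as much as
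its input. It turns every $\beta$-approximation algorithm into a polynomial-time computable
protocol with a PNE of cost at most $\alpha\beta$ times the optimum. The table lists our
bounds. The reductions run in polynomial time and allow subadditive costs and
player-specific delays. The lower bounds use fixed costs and hold for the PoS, hence for
reductions of any running time.

\begin{center}
\begin{tabular}{lcc}
\toprule
strategy spaces & loss of our reduction & lower bound\\
\midrule
arbitrary set systems & $H_n$ & $H_n$\\
paths in directed graphs & $\Lambda_n\approx0.721\ln n$ & $\Lambda_n$\\
paths in undirected graphs & $\Lambda_n$ & $(0.567-o(1))\ln n$\\
paths in player-specific series-parallel graphs & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{General Set Systems.}
In Section~\ref{sec:general} we obtain loss $H_n$, assuming only that each player can find
a strategy of minimum weight. No reduction can do without this assumption, because for
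$n=1$ a PNE is a strategy of minimum weight. We then prove that the PoS is exactly $H_n$
for every $n$. The lower bound needs no delays and holds for bipartite perfect matchings.
So the optimal loss jumps from $1$ to $H_n$ when the bases of one matroid are replaced by
the common bases of two.

\paragraph{Connection Games with Delays.}
Our main result, in Section~\ref{sec:paths}, is a reduction with loss
\[
\Lambda_n=\frac12\sum_{j\ge0}\bigl(1-(1-2^{-j})^n\bigr)
\qquad\Bigl(\Lambda_1=1,\ \Lambda_2=\frac43,\ \Lambda_3=\frac{11}7,\ \dots\Bigr)
\]
for arbitrary graphs and terminals, together with a matching lower bound for every $n$ in
directed graphs with delays. We have $\Lambda_n<H_n$ for $n\ge2$, and
$\Lambda_n/H_n\to1/\ln4$. To our knowledge, this is the first improvement of the upper
bound $H_n$ for directed multi-commodity networks, even without delays and without any
bound on the running time. Our lower bounds for graphs use delays. We do not determine the
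PoS for graphs without delays, nor the leading constant for undirected graphs with delays.

\paragraph{Reductions without Loss.}
The same algorithm has loss $1$ if every player routes in her own series-parallel graph.
This includes $n$-series-parallel graphs with discrete-concave costs, for which polynomial
running time was left open in~\cite[Section~5]{HHHS}. In Section~\ref{sec:structure} we
show that, if strategy spaces may overlap arbitrarily, matroids and series-parallel path
systems are the only two maximal classes that allow loss $1$.

\subsection{Related Work}

Chen et al.~\cite{CRV} showed that the PoS of separable protocols is $1$ in single-source
networks and lies between $3/2$ and $H_n$ in directed multi-commodity networks. For
undirected graphs with fixed costs and no delays, Harks, Huber and Surek~\cite{HHS} proved
a lower bound of $15/14$, and a constant upper bound is stated in~\cite{HHHS}. In that
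setting, a bound of $O((\log\log n)^2)$ for equal sharing appeared recently~\cite{RGR}.
Tight logarithmic bounds for separable protocols are known for resource selection and
facility location with arbitrary nondecreasing costs~\cite{FH,HF}. Those lower bounds rely
on costs that are not subadditive, since the PoS of matroid games is otherwise $1$.

We use several known ideas. The protocol that charges a deviating player the full cost of
each new resource, and the description of equilibrium shares by linear inequalities, come
from~\cite{FH,HHS,HHHS}. Charging stand-alone costs for new resources and describing
deviations by detours both appear in~\cite{HHHS}. Our first algorithm combines Rosenthal's
potential~\cite{Ros,ADKTWR} with irrevocable drop-outs, as in Moulin mechanisms~\cite{MS}.
Section~\ref{sec:structure} uses Gurvich's characterization of read-once
functions~\cite{Gur,KLNSW}, and an exchange property of non-matroids that was used to
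characterize the existence of equilibria and the convergence to them in related
games~\cite{ARV,HP}. The main new ingredients are the potential $\Lambda$, a rounding of
dual solutions that decreases it, and the product construction behind the lower bounds.

\section{Separable Cost Sharing Protocols}\label{sec:model}

There are players $N=\{1,\dots,n\}$ and a set $E$ of $m$ resources. Player $i$ picks a
strategy $S_i$ from a nonempty family $\cS_i\subseteq2^E$. In a profile
$S=(S_1,\dots,S_n)$, the users of $e$ are $N_e(S)=\{i:e\in S_i\}$. Resource $e$ has a cost
function $c_e:2^N\to\mathbb{Q}_{\ge0}$ with $c_e(\emptyset)=0$. As in~\cite{HHHS}, we
assume that it is \emph{subadditive}: it is monotone, and
$c_e(T\cup\{i\})\le c_e(T)+c_e(\{i\})$ for all $T$ and $i$. Nondecreasing concave functions
of a weighted load are examples. The cost is \emph{fixed} if it has the same value, also
denoted $c_e$, on all nonempty sets. Player $i$ has a delay $d_{i,e}\ge0$ on $e$. The total
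cost is
\[
C(S)=\sum_{e\in E}c_e(N_e(S))+\sum_{i\in N}\sum_{e\in S_i}d_{i,e}.
\]
Costs are given by value oracles. Polynomial time means polynomial in $n$, $m$ and the
largest encoding length of a cost or delay. For a weight vector $w$, we write $w(X)$ for
the total weight of $X\subseteq E$.

\begin{definition}[Protocols and Enforceability]
A \emph{separable protocol} specifies, for all $e\in E$ and $T\subseteq N$, shares
$\xi_{i,e}(T)\ge0$, $i\in T$, that sum to $c_e(T)$. Player $i$ pays
$\sum_{e\in S_i}(\xi_{i,e}(N_e(S))+d_{i,e})$. A profile is a \emph{PNE} if no player can
pay less by changing only her own strategy. It is \emph{enforceable} if it is a PNE under
some separable protocol.
\end{definition}

The definition in~\cite{CRV,HHHS} also asks that a PNE exists, which holds for all
protocols we construct. The \emph{PoS} of a class of games is the supremum, over the class,
of the least cost of an enforceable profile divided by the least cost of any profile. A
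\emph{reduction with loss $\alpha$} receives a game and a profile $S^0$. It returns a
profile $S$ with $C(S)\le\alpha C(S^0)$ and a separable protocol under which $S$ is a PNE.
Taking $S^0$ optimal shows that $\alpha$ is at least the PoS.

For the lower bounds we need one observation. Let costs be fixed, and let $S$ be a PNE with
shares $\xi_{i,e}=\xi_{i,e}(N_e(S))$. A deviating player keeps her shares on the resources
she retains and pays at most $c_e$ for a new one. Hence
\begin{equation}\label{eq:NE}
\sum_{e\in S_i\setminus S_i'}(\xi_{i,e}+d_{i,e})\le
\sum_{e\in S_i'\setminus S_i}(c_e+d_{i,e})\qquad\text{for all }i\in N,\ S_i'\in\cS_i .
\end{equation}

Both of our reductions use the following bookkeeping. Fix the input $S^0$ and put
$\gamma_e=c_e(N_e(S^0))$. The original users of $e$ form a \emph{pool}, which has to raise
$\gamma_e$ as long as it is nonempty. All other users are charged their stand-alone cost.
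A player who leaves a pool can never rejoin it.

\begin{definition}[States]
A \emph{state} $(S,A)$ consists of a profile $S$ and sets $A_i\subseteq S_i\cap S_i^0$. The
pool of $e$ is $R_e=\{i:e\in A_i\}$, and $k_e=|R_e|$. The \emph{base weights} of player $i$
are
\[
b_i(e)=\begin{cases}d_{i,e}&\text{if }e\in A_i,\\
d_{i,e}+c_e(\{i\})&\text{otherwise.}\end{cases}
\]
The state is \emph{funded} by vectors $x_i\in\mathbb{Q}^E_{\ge0}$, $i\in N$, if each $x_i$
vanishes outside $A_i$, each $S_i$ has minimum weight in $\cS_i$ with respect to $b_i+x_i$,
and $\sum_{i\in R_e}x_i(e)\ge\gamma_e$ whenever $k_e\ge1$. To \emph{move} player $i$ to
$S_i'$ means to replace $S_i$ by $S_i'$ and $A_i$ by $A_i\cap S_i'$.
\end{definition}

The \emph{initial state} has $S_i=A_i=S_i^0$. For a nondecreasing function $\varphi$ with
$\varphi(0)=0$ and $\varphi(1)=1$, define the potential
\[
\Phi(S,A)=\sum_{e\in E}\gamma_e\,\varphi(k_e)+\sum_{i\in N}b_i(S_i).
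\]
A move of player $i$ to $S_i'$ leaves $b_i$ unchanged on $S_i'$ and can only raise it
elsewhere. So if the players move to a profile $S'$ and $\nu_e$ of them leave the pool of
$e$, the potential changes by
\begin{equation}\label{eq:change}
\sum_{i\in N}\bigl(b_i(S_i')-b_i(S_i)\bigr)
-\sum_{e\in E}\gamma_e\bigl(\varphi(k_e)-\varphi(k_e-\nu_e)\bigr),
\end{equation}
where $b_i$ and $k_e$ refer to the state before the move.

\begin{lemma}\label{lem:state}
Let $(S,A)$ be funded by $x$, and let its potential be at most that of the initial state.
Then $C(S)\le\varphi(n)\,C(S^0)$, and $S$ is a PNE of a separable protocol whose shares can
be computed from $(S,A,x)$ in polynomial time.
\end{lemma}

\begin{proof}
Since $R_e\subseteq N_e(S^0)$, subadditivity gives
\begin{equation}\label{eq:sub}
c_e(N_e(S))\le\gamma_e\min\{k_e,1\}+\sum_{i\in N_e(S)\setminus R_e}c_e(\{i\}).
\end{equation}
Thus $C(S)\le\Phi(S,A)$. The initial potential is
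$\sum_e\gamma_e\varphi(|N_e(S^0)|)+\sum_i\sum_{e\in S^0_i}d_{i,e}\le\varphi(n)C(S^0)$.

For the user set $N_e(S)$, charge $x_i(e)$ to each $i\in R_e$ and $c_e(\{i\})$ to each
other user $i$. By~\eqref{eq:sub} this covers the cost. Scale the charges down so that they
cover it exactly. For any other nonempty user set $T$, charge all of $c_e(T)$ to the first
player of $T\setminus N_e(S)$, or to the first player of $T$ if $T\subseteq N_e(S)$. With
the other players fixed, player $i$ now faces resource prices (including delays) that are
at most $b_i+x_i$ on $S_i$. By monotonicity of $c_e$, they are at least $b_i+x_i$ outside
$S_i$. Hence $S_i$ is a best response.
\end{proof}

\section{General Set Systems}\label{sec:general}

In this section each $\cS_i$ is given by an oracle that returns a strategy of minimum
weight for given nonnegative weights.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A game and a profile $S^0$}
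\KwOut{A funded state}
Start in the initial state\;
\Repeat{no set $A_i$ changed during this pass}{
  \For{$i=1,\dots,n$}{
    $x_i(e)\leftarrow\gamma_e/k_e$ for $e\in A_i$, and $x_i(e)\leftarrow0$ otherwise\;
    Move player $i$ to a strategy of minimum weight with respect to $b_i+x_i$\;
  }
}
\Return $(S,A)$ and $x$\;
\caption{Reduction for general set systems}\label{alg:general}
\end{algorithm}

\begin{theorem}\label{thm:general}
For games with subadditive costs and delays, Algorithm~\ref{alg:general} yields a
polynomial-time reduction with loss $H_n$. It makes at most $n(nm+1)$ calls to the strategy
oracles.
\end{theorem}

\begin{proof}
Every pass but the last decreases $\sum_i|A_i|$, so there are at most $nm+1$ passes. In the
last pass the pools and base weights do not change, so the final state is funded by $x$.
Take $\varphi(k)=H_k$. By~\eqref{eq:change}, moving player $i$ to $S_i'$ changes the
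potential by
\[
b_i(S_i')-b_i(S_i)-\sum_{e\in A_i\setminus S_i'}\frac{\gamma_e}{k_e}
=(b_i+x_i)(S_i')-(b_i+x_i)(S_i)\le0 .
\]
Lemma~\ref{lem:state} completes the proof.
\end{proof}

Next we show that no protocol does better. The lower bounds here and in
Section~\ref{sec:paths} use the same shared resources, arranged so that the players cannot
coordinate on a small part of them. Fix a rational $\theta\in(0,1)$ and an integer $K\ge1$.
Let $\Omega=\{1,\dots,K\}^n$, and make each $\omega\in\Omega$ a resource with fixed cost
$K^{-n}$ and no delay. The \emph{slabs} of player $i$ are the $K$ disjoint sets
$\{\omega:\omega_i=a\}$, $a=1,\dots,K$. For $y\in[0,1]$ put
\[
h(y)=\frac{1-(1-y)^n}{n}=\frac yn\sum_{r=0}^{n-1}(1-y)^r .
\]
Then $h$ is nondecreasing, $h(y)/y$ is nonincreasing, and $n\int_0^1h(y)/y\,dy=H_n$.

\begin{lemma}\label{lem:product}
Suppose that, for every $i$, the set $S_i\cap\Omega$ is a union of $y_iK$ slabs of player
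$i$, and that her shares on $\Omega$ sum to at most $\theta h(y_i)$. Then $y_i=0$ for all
$i$.
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means, the used part of $\Omega$ costs
\[
1-\prod_i(1-y_i)\ \ge\ 1-\frac1n\sum_i(1-y_i)^n\ =\ \sum_ih(y_i).
\]
The shares cover this cost and $\theta<1$, so $\sum_ih(y_i)=0$.
\end{proof}

\begin{theorem}\label{thm:generalLB}
For every $n$, the PoS of $n$-player games is exactly $H_n$. The lower bound holds with
fixed costs and without delays.
\end{theorem}

\begin{proof}
Give each player $K$ private resources, called \emph{fillers}. The $k$th filler costs
$\theta h(k/K)/k$, which is nonincreasing in $k$. The \emph{items} of a player are her $K$
slabs and her $K$ fillers, and a strategy consists of any $K$ of these $2K$ items. The
profile in which everybody takes all her slabs costs $1$.

Consider a PNE of any separable protocol and a player who takes $k\ge1$ slabs. She leaves
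exactly $k$ fillers unused, and one of them has index at least $k$. She can exchange any of
her slabs for this filler. By~\eqref{eq:NE}, she pays at most $\theta h(k/K)/k$ per slab,
and so at most $\theta h(k/K)$ on $\Omega$. By Lemma~\ref{lem:product}, no slab is used.
The PNE therefore costs $\theta n\sum_{k=1}^Kh(k/K)/k$. This Riemann sum tends to
$\theta H_n$ as $K\to\infty$. Now let $\theta\to1$. The upper bound is
Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
These strategies can be realized as bipartite perfect matchings. Take $K$ left and $K$
right hub vertices. For each item $\{e_1,\dots,e_p\}$ add a path
$u_0v_0u_1v_1\dots u_pv_p$ with $e_j=v_{j-1}u_j$. Join $u_0$ to all right hubs and $v_p$ to
all left hubs. All edges other than the $e_j$ are private resources of cost $0$. A perfect
matching either contains no $e_j$ and matches the path within itself, or contains all $e_j$
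and matches both ends to hubs. So it selects exactly $K$ items, and every selection occurs.
\end{remark}

\section{Connection Games with Delays}\label{sec:paths}

In a \emph{path game}, player $i$ has a directed or undirected graph $G_i$ whose edges are
distinct resources. Her strategies are the simple $(s_i,t_i)$-paths of $G_i$. A
\emph{connection game} is a path game in which all $G_i$ coincide. We call a path game
\emph{series-parallel} if every $G_i$ arises from the edge $s_it_i$ by repeatedly
subdividing and duplicating edges. Connection games on the $n$-series-parallel graphs
of~\cite{HHHS} are of this kind, once each player's graph is restricted to the union of her
paths.

\begin{theorem}\label{thm:paths}
For path games with subadditive costs and delays, Algorithm~\ref{alg:paths} yields a
polynomial-time reduction
\begin{enumerate}
\item[(1)] with loss $\Lambda_n$ in general, and
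\item[(2)] with loss $1$ if the game is series-parallel.
\end{enumerate}
\end{theorem}

The idea is as follows. If a state cannot be funded, then by duality every player can
fractionally cover the unaffordable edges by cheap detours. Overlapping detours cannot be
taken together, but every second detour of a minimal cover can. So about half of a pool can
leave at once, and a concave potential gains more from this than from one departure at a
time. The numbers $\Lambda_k$ are chosen to balance exactly such a halving step.

\begin{lemma}\label{lem:Lambda}
Let $\Lambda_0=0$. The sequence $(\Lambda_k)$ is nondecreasing and concave, $\Lambda_1=1$,
and $\Lambda_k$ is a rational number computable in time polynomial in $k$. For $k\ge1$,
\[
\Lambda_k-\E\bigl[\Lambda_{\Bin(k,1/2)}\bigr]=\frac12
\qquad\text{and}\qquad
\frac{H_k}{\ln4}\le\Lambda_k\le\frac{H_k}{\ln4}+\frac12 .
\]
\end{lemma}

\begin{proof}
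With $0^0=1$, each term $1-(1-2^{-j})^k$ is nondecreasing and concave in $k\ge0$. Expanding
and summing over $j$ gives
$\Lambda_k=\frac12\sum_{r=1}^k(-1)^{r+1}\binom kr/(1-2^{-r})$. As
$\E[(1-2^{-j})^{\Bin(k,1/2)}]=(1-2^{-j-1})^k$, taking the expectation deletes the term
$j=0$, which contributes $\frac12$. Finally, let $X$ be the maximum of $k$ independent
exponential variables of mean $1$. Then $\E[X]=H_k$ and
$2\Lambda_k=\sum_{j\ge0}\Pr[X>j\ln2]=\E\lceil X/\ln2\rceil$.
\end{proof}

The upper estimate gives $\Lambda_k<H_k$ for $k\ge3$, and $\Lambda_2=\frac43<H_2$.

We prove both parts of Theorem~\ref{thm:paths} together. In case~(1) let $\chi=2$ and
$\varphi(k)=\Lambda_k$. In case~(2) let $\chi=1$ and $\varphi(k)=\min\{k,1\}$. Put
$q=1/\chi$. In both cases $\varphi$ is nondecreasing and concave, and
\begin{equation}\label{eq:rec}
\E\bigl[\varphi(k)-\varphi(k-\Bin(k,q))\bigr]=q\qquad\text{for all }k\ge1 .
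\end{equation}

Fix a state $(S,A)$. A \emph{segment} of $S_i$ is a subpath with at least one edge, viewed
as a set of edges. A \emph{detour} for a segment $I$ is a path in $G_i$ from the first to
the last vertex of $I$ that has no edge and no inner vertex on $S_i$. Let $\cI_i$ be the
set of segments that have a detour. For $I\in\cI_i$, let $D_{i,I}$ be a detour of minimum
base weight and put
\[
\delta_{i,I}=b_i(D_{i,I})-b_i(I).
\]
These data are found by $O(m^2)$ shortest path computations per player.

\begin{lemma}\label{lem:detour}
\begin{enumerate}
\item[(a)] Let $x_i\ge0$ vanish outside $S_i$, with $x_i(I)\le\delta_{i,I}$ for all
$I\in\cI_i$. Then $S_i$ is a shortest path with respect to $b_i+x_i$.
\item[(b)] If the segments in $\cJ\subseteq\cI_i$ are pairwise disjoint, one can compute a
strategy $S_i[\cJ]$ that contains no edge of these segments and satisfies
$b_i(S_i[\cJ])\le b_i(S_i)+\sum_{I\in\cJ}\delta_{i,I}$.
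\item[(c)] In case (2), any two segments in $\cI_i$ are disjoint or nested.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a vertex $v$ of $S_i$, let $\pi(v)$ be the $(b_i+x_i)$-weight of $S_i$ from $s_i$
to $v$. Cut an arbitrary $(s_i,t_i)$-path at its vertices on $S_i$, and consider a piece
from $u$ to $v$. If $v$ comes after $u$ on $S_i$, the piece is an edge of $S_i$ or a
detour, so its weight is at least $\pi(v)-\pi(u)$. Otherwise the same bound holds because
$\pi(v)\le\pi(u)$. Summing over the pieces shows that the path has weight at least
$\pi(t_i)$.

(b) Replace every $I\in\cJ$ by $D_{i,I}$ and remove cycles from the resulting walk.

(c) The undirected graph obtained from $G_i$ by adding a new edge $s_it_i$ has no $K_4$
minor~\cite{Duf}. The new edge closes $S_i$ to a cycle. If two segments are neither
disjoint nor nested, their four end vertices are distinct and alternate on this cycle. If
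their detours are vertex-disjoint, they form a subdivision of $K_4$ together with the
cycle. Otherwise the inner vertices of the two detours form a connected set that avoids the
cycle and has four neighbours on it. This also gives a $K_4$ minor.
\end{proof}

By part (a), the state is funded by any solution of the following system in variables
$x_i(e)\ge0$, $e\in A_i$, where $x_i$ is zero outside $A_i$:
\begin{equation}\label{eq:LP}\tag{LP}
\sum_{i\in R_e}x_i(e)\ge\gamma_e\quad(e\in E,\ k_e\ge1),\qquad\qquad
x_i(I)\le\delta_{i,I}\quad(i\in N,\ I\in\cI_i).
\end{equation}
If \eqref{eq:LP} is infeasible, then by Farkas' lemma there are $z_e\ge0$ and
$\lambda_{i,I}\ge0$ with
\begin{equation}\label{eq:dual}
\sum_{I\in\cI_i:\,e\in I}\lambda_{i,I}\ge z_e\quad(i\in N,\ e\in A_i),\qquad\qquad
\sum_{i\in N}\sum_{I\in\cI_i}\lambda_{i,I}\delta_{i,I}<\sum_{e:\,k_e\ge1}\gamma_ez_e .
\end{equation}
Linear programming finds one of the two in polynomial time. We decompose each player's part
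of $\lambda$ into layers, indexed by a time parameter common to all players.

\begin{lemma}\label{lem:layers}
For each player $i$ one can compute in polynomial time families $\cL_i(t)\subseteq\cI_i$,
$t\ge0$, which change at most $|\cI_i|$ times as $t$ grows, such that
\begin{enumerate}
\item[(a)] each $I\in\cI_i$ belongs to $\cL_i(t)$ for a total time of $\lambda_{i,I}$;
\item[(b)] for each edge $e$, the times at which some segment of $\cL_i(t)$ contains $e$
form an interval $[0,\tau)$, possibly empty;
\item[(c)] each $\cL_i(t)$ is partitioned into $\chi$ possibly empty classes, each
consisting of pairwise disjoint segments.
\end{enumerate}
\end{lemma}

\begin{proof}
Give segment $I$ the budget $\lambda_{i,I}$. Among the segments with positive remaining
budget, choose an inclusion-minimal subfamily with the same union. Use it as $\cL_i(t)$,
decreasing the budgets of its members at unit speed, until one budget is exhausted. Then
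choose again. Once all budgets are exhausted, $\cL_i(t)$ is empty. This gives (a). The
union of the segments with positive budget only shrinks, which gives (b).

In a minimal subfamily, no segment lies in the union of the others. So the members
$I_1,\dots,I_p$ can be ordered such that both their first and their last edges advance
along $S_i$. If $I_j$ met $I_l$ for some $l\ge j+2$, then $I_{j+1}\subseteq I_j\cup I_l$,
which is impossible. Hence the odd and the even indices form two classes as required. In
case~(2) no two members are nested, so by Lemma~\ref{lem:detour}(c) one class suffices.
\end{proof}

\begin{lemma}\label{lem:progress}
Suppose that every $S_i$ is a shortest path with respect to $b_i$ and that \eqref{eq:LP} is
infeasible. Then one can find in polynomial time moves of the players that strictly
decrease both $\Phi$ and $\sum_i|A_i|$.
\end{lemma}

\begin{proof}
Take $z,\lambda$ as in~\eqref{eq:dual} and the layers of Lemma~\ref{lem:layers}. For a time
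$t$, let each player $i$ independently pick one of the $\chi$ classes of $\cL_i(t)$
uniformly at random. Call it $\cJ_i$, and write $\E_t$ for the expectation. Let $\nu_e$ be
the number of players $i\in R_e$ for which $e$ lies in a segment of $\cJ_i$. If every
player $i$ moves to $S_i[\cJ_i]$, then at least $\nu_e$ players leave the pool of $e$.
By~\eqref{eq:change} and Lemma~\ref{lem:detour}(b), the change of the potential is at most
\[
\Psi=\sum_{i\in N}\sum_{I\in\cJ_i}\delta_{i,I}
-\sum_{e:\,k_e\ge1}\gamma_e\bigl(\varphi(k_e)-\varphi(k_e-\nu_e)\bigr).
\]
Each member of $\cL_i(t)$ is picked with probability $q$, so
\begin{equation}\label{eq:cost}
\int_0^\infty\E_t\Bigl[\sum_i\sum_{I\in\cJ_i}\delta_{i,I}\Bigr]dt
=q\sum_{i}\sum_{I\in\cI_i}\lambda_{i,I}\delta_{i,I}.
\end{equation}
We claim that every $e$ with $k_e\ge1$ satisfies
\begin{equation}\label{eq:gain}
\int_0^\infty\E_t\bigl[\varphi(k_e)-\varphi(k_e-\nu_e)\bigr]dt\ \ge\ q\,z_e .
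\end{equation}

Fix $e$ and write $k=k_e$. For $i\in R_e$, let $B_i$ be the indicator that $e$ lies in a
segment of $\cJ_i$, and let $p_i(t)=\E_t[B_i]$. A class has at most one segment containing
$e$, so $p_i(t)=q\,|\{I\in\cL_i(t):e\in I\}|$. Lemma~\ref{lem:layers}(a)
and~\eqref{eq:dual} give $\int_0^\infty p_i(t)\,dt\ge qz_e$. By Lemma~\ref{lem:layers}(b),
there is a $\tau_i$ with $p_i(t)\ge q$ for $t<\tau_i$ and $p_i(t)=0$ for $t\ge\tau_i$.
Number the players of $R_e$ by $1,\dots,k$ such that $\tau_1\ge\dots\ge\tau_k$.

For $0\le r<k$ let $g(r)=\varphi(k-r)-\varphi(k-r-1)$. This is nonnegative, and it is
nondecreasing in $r$ because $\varphi$ is concave. Telescoping gives
\begin{equation}\label{eq:tele}
\varphi(k)-\varphi(k-B_1-\dots-B_k)=\sum_{i=1}^kB_i\,g(B_1+\dots+B_{i-1}).
\end{equation}
Put $\mu_i=\E[g(\Bin(i-1,q))]\ge0$. Apply~\eqref{eq:tele} to independent indicators of mean
exactly $q$ and compare with~\eqref{eq:rec}. This gives $\sum_iq\mu_i=q$, that is,
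$\sum_i\mu_i=1$.

Now return to the actual indicators. Whenever $p_i(t)>0$, our numbering ensures
$p_j(t)\ge q$ for all $j<i$. Then $B_1+\dots+B_{i-1}$ stochastically dominates
$\Bin(i-1,q)$, and it is independent of $B_i$. So the $i$th term of~\eqref{eq:tele} has
expectation at least $p_i(t)\mu_i$, for every $t$. Integrating and summing gives at least
$qz_e\sum_i\mu_i=qz_e$, which proves~\eqref{eq:gain}.

By \eqref{eq:dual}, \eqref{eq:cost} and \eqref{eq:gain}, we have
$\int_0^\infty\E_t[\Psi]\,dt<0$. The integrand is piecewise constant with polynomially many
pieces. Each $\nu_e$ is a sum of independent indicators with means in $\{0,\frac12,1\}$, so
its distribution can be computed by dynamic programming. This remains true after fixing the
choices of some players. We can therefore find a $t$ with $\E_t[\Psi]<0$, and then fix the
classes one player at a time without increasing the conditional expectation. We end with
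$\Psi<0$, so the potential decreases.

Since $S_i$ is a shortest path for $b_i$, Lemma~\ref{lem:detour}(b) shows that all
$\delta_{i,I}$ are nonnegative. Thus $\Psi<0$ forces $\nu_e\ge1$ for some $e$, and some set
$A_i$ shrinks.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A path game and a profile $S^0$}
\KwOut{A funded state}
Start in the initial state\;
\While{true}{
  Move every player $i$ to a shortest path with respect to $b_i$\label{line:short}\;
  Compute $\cI_i$, $D_{i,I}$ and $\delta_{i,I}$ for the current state\;
  \lIf{\eqref{eq:LP} has a solution $x$}{\Return $(S,A)$ and $x$}
  Compute $z,\lambda$ as in~\eqref{eq:dual} and the layers $\cL_i(t)$\;
  Find a time $t$ and classes $\cJ_i$ of $\cL_i(t)$ with $\Psi<0$, as in
  Lemma~\ref{lem:progress}\;
  Move every player $i$ to $S_i[\cJ_i]$\;
}
\caption{Reduction for path games}\label{alg:paths}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
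By~\eqref{eq:change}, Line~\ref{line:short} does not increase the potential. It raises base
weights only outside the new paths, so afterwards each $S_i$ is also shortest for the
updated $b_i$. Hence Lemma~\ref{lem:progress} applies whenever \eqref{eq:LP} is infeasible,
and there are at most $nm+1$ iterations. In each of them, the right-hand sides
of~\eqref{eq:LP} are signed sums of $O(m)$ input values, so the iteration takes polynomial
time. The output is funded, and its potential is at most the initial one.
Lemma~\ref{lem:state} gives loss $\varphi(n)$, which is $\Lambda_n$ in case~(1) and $1$ in
case~(2).
\end{proof}

We now show that the factor $\Lambda_n$ cannot be improved.

\begin{theorem}\label{thm:pathsLB}
Consider $n$-player connection games with fixed costs and delays.
\begin{enumerate}
\item[(1)] In directed graphs, the PoS is exactly $\Lambda_n$ for every $n$.
\item[(2)] In undirected graphs, the PoS is at least
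$(1-o(1))\ln n/(2\ln(1+\sqrt2))$.
\end{enumerate}
The lower bounds hold even if all players have the same source and the same terminal.
\end{theorem}

\begin{proof}
We use $\Omega$, $\theta$ and $h$ from Section~\ref{sec:general}. The elements of $\Omega$
become pairwise vertex-disjoint edges. For each player $i$ we build a two-terminal graph
$F_i$ from two kinds of gadgets.
\begin{itemize}
\item A \emph{leaf} consists of two parallel routes between its terminals. One is a single
\emph{bypass} edge. The other runs through all edges of one slab of player $i$, which are
linked to each other and to the terminals by new edges of cost $0$.
\item The \emph{bridge} $\Br(X,Y,Z;a)$ with terminals $s',t'$ consists of a graph $X$ from
$s'$ to a vertex $u$, a graph $Y$ from $u$ to a vertex $v$, a graph $Z$ from $v$ to $t'$,
and two \emph{jump} edges $(s',v)$ and $(u,t')$ of cost $a$ each.
\end{itemize}
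In the directed case all edges point from the source side to the terminal side. The graph
$F_i$ will have $K$ leaves, one for each slab of player $i$, and its terminals are the
common vertices $s,t$. Apart from $s$, $t$ and the edges of $\Omega$ with their ends, the
graphs $F_i$ are disjoint. The game is played on their union.

Call the edges of $F_i$ outside $\Omega$ \emph{private} to $i$. They have delay $0$ for
player $i$ and delay $M$ for all others, where $M$ exceeds the sum of all edge costs. In a
PNE, player $i$ therefore stays in $F_i$ and pays her private edges in full. The profile in
which each player $i$ stays in $F_i$ and uses no jump and no bypass costs $1$.

Fix a PNE of any separable protocol and a player $i$ who uses $y_iK$ slabs. Her path either
uses no edge of a given gadget or \emph{crosses} it from one terminal to the other. Suppose
she crosses $\Br(X,Y,Z;a)$ without using its two jumps. She could use one jump in place of
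$X$ and $Y$, or the other in place of $Y$ and $Z$. By~\eqref{eq:NE},
\begin{equation}\label{eq:bridge}
\text{her shares on all edges inside this bridge sum to at most }2a .
\end{equation}
If she uses at least one of its two jumps, she crosses exactly one of $X,Y,Z$. Starting
from $F_i$, descend into this part for as long as possible. We end at her \emph{active}
gadget, which is either a leaf or a bridge to which~\eqref{eq:bridge} applies. It contains
all edges of $\Omega$ that she uses.

\medskip\noindent\emph{Directed graphs.}
Let $K=2^L$. For $0\le j\le L$ put $\rho_j=\theta\,2^jh(2^{-j})$, which is nondecreasing in
$j$, and $a_j=\rho_j2^{-j-1}=\theta h(2^{-j})/2$. Let $W_L$ be a leaf with bypass cost
$\rho_L2^{-L}$. For $j<L$ let $W_j=\Br(W_{j+1},Y,W_{j+1};a_j)$, where $Y$ is a single arc
of cost $0$. Take $F_i=W_0$. A directed crossing of $W_j$ either crosses both copies of
$W_{j+1}$, or crosses one of them and uses one jump.

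We claim that for every crossing of $W_j$ that uses $yK$ slabs,
\begin{equation}\label{eq:private}
\text{its private edges cost at least }\rho_j(2^{-j}-y).
\end{equation}
This is clear for $j=L$. For $j<L$, a copy of $W_{j+1}$ in which $y'K$ slabs are used
accounts for at least $\rho_j(2^{-j-1}-y')$. If the copy is crossed, this follows from
induction and $\rho_{j+1}\ge\rho_j$. If it is skipped, this is the cost of the jump. Adding
the two contributions proves~\eqref{eq:private}.

Suppose $y_i>0$. If the active gadget of player $i$ is a leaf, then $y_i=2^{-L}$, and the
bypass limits her shares on $\Omega$ to $\theta h(y_i)$. Otherwise it is a copy of some
$W_j$ with $j<L$. By \eqref{eq:bridge} and \eqref{eq:private}, her shares on $\Omega$ sum
to at most
\[
2a_j-\rho_j(2^{-j}-y_i)=\rho_jy_i\le\theta h(y_i),
\]
since $y_i\le2^{-j}$ and $h(y)/y$ is nonincreasing. By Lemma~\ref{lem:product}, nobody uses
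$\Omega$.

Let $V_j$ be the least cost of a crossing of $W_j$ that avoids $\Omega$.
By~\eqref{eq:private}, $V_{j+1}\ge\rho_{j+1}2^{-j-1}\ge a_j$. Hence
$V_j=\min\{2V_{j+1},\,a_j+V_{j+1}\}=a_j+V_{j+1}$, and the PNE costs at least
\[
nV_0\ \ge\ n\sum_{j<L}a_j\ =\ \frac\theta2\sum_{j<L}\bigl(1-(1-2^{-j})^n\bigr).
\]
Let $L\to\infty$ and $\theta\to1$. Together with Theorem~\ref{thm:paths}, this proves (1).

\medskip\noindent\emph{Undirected graphs.}
Now a path can use both jumps and cross $Y$ backwards, so we make $Y$ a gadget as well. Let
$U_0$ and $U_1$ be leaves with bypass cost $a$, and let
$U_\ell=\Br(U_{\ell-1},U_{\ell-2},U_{\ell-1};a)$ for $\ell\ge2$. By induction, $U_\ell$ has
at most $\sigma^\ell$ leaves, where $\sigma=1+\sqrt2$ satisfies $\sigma^2=2\sigma+1$. Take
$F_i=U_L$ with $L=\lfloor\log_\sigma(n/\ln n)\rfloor$. Let $K\le n/\ln n$ be its number of
leaves, and put $a=\theta h(1/K)/2$.

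If $y_i>0$, then $y_i\ge1/K$. Whichever kind her active gadget is, player $i$ pays at most
$2a\le\theta h(y_i)$ on $\Omega$. By Lemma~\ref{lem:product}, nobody uses $\Omega$. For
$\ell\ge2$, a crossing of $U_\ell$ contains two crossings of $U_{\ell-1}$, or one jump and
a crossing of $U_{\ell-1}$, or two jumps and a crossing of $U_{\ell-2}$. By induction, a
crossing of $U_\ell$ that avoids $\Omega$ costs at least $\ell a$. So the PNE costs at
least
\[
nLa=\frac{\theta L}2\bigl(1-(1-1/K)^n\bigr)\ge\frac{\theta L}2\Bigl(1-\frac1n\Bigr).
\]
Letting $\theta\to1$ proves (2).
\end{proof}

\begin{remark}
The set $\Omega$ is exponentially large, but polynomial size suffices up to an additive
constant. Let $K=2^L$ with $n\le K<2n$, and let $\Omega$ be the plane $\mathbb{F}_K^2$ with
cost $K^{-2}$ per point. Give each player her own class of parallel lines as slabs. With
$\mu=\sum_iy_i$, the number of users of a random point has mean $\mu$ and second moment at
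most $\mu+\mu^2$. By the Cauchy--Schwarz and Jensen inequalities, the used points cost at
least $\mu/(1+\mu)\ge\sum_iy_i/(1+ny_i)$. So Lemma~\ref{lem:product} holds with
$h(y)=y/(1+ny)$, which has the two monotonicity properties used above. With
$\theta=1-1/n$, the proofs of Theorems~\ref{thm:generalLB} and~\ref{thm:pathsLB}(1) then
give $\ln n-O(1)$ and $\frac12\log_2n-O(1)$.
\end{remark}

\section{Reductions without Loss and Combinatorial Structure}\label{sec:structure}

A \emph{clutter} is a nonempty family of nonempty, pairwise incomparable subsets of a
finite ground set. We call it \emph{matroidal} if it is the family of bases of a matroid,
and \emph{series-parallel} if it is the family of paths between the terminals of a
two-terminal series-parallel graph. For a class $\cC$ of clutters, a \emph{$\cC$-game} is a
game in which each $\cS_i$ is a copy of a member of $\cC$, with its ground set mapped
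injectively into $E$.

\begin{theorem}\label{thm:dichotomy}
For every class $\cC$ of clutters, the following are equivalent.
\begin{enumerate}
\item[(1)] Every $\cC$-game with fixed costs and no delays has an enforceable optimal
profile.
\item[(2)] All members of $\cC$ are matroidal, or all members of $\cC$ are series-parallel.
\end{enumerate}
In this case, $\cC$-games with subadditive costs and delays have a polynomial-time
reduction with loss $1$, given independence oracles or the graphs, respectively.
\end{theorem}

A \emph{transversal} of a clutter is a set that meets all its members. Series-parallel
clutters are exactly the families of minterms of monotone read-once formulas. Gurvich's
theorem~\cite{Gur,KLNSW} therefore reads as follows.

\begin{lemma}[Gurvich]\label{lem:gurvich}
A clutter is series-parallel if and only if each member meets each inclusion-minimal
transversal in exactly one element.
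\end{lemma}

The next lemma is also known~\cite{ARV,HP}. We include a short proof.

\begin{lemma}\label{lem:exchange}
A clutter that is not matroidal has members $X,Y$, an element $a\in X\setminus Y$ and
distinct elements $f,f'\in Y\setminus X$ such that every member $Z\subseteq X\cup Y$
contains $a$ or both $f$ and $f'$.
\end{lemma}

\begin{proof}
Since basis exchange fails, there are members $X,Y$ and $x\in X\setminus Y$ such that
$X-x+y$ is not a member for any $y\in Y\setminus X$. Choose them with $|Y\setminus X|$
minimal. Every member $Z\subseteq(X\cup Y)-x$ could take the role of $Y$, so it contains
$Y\setminus X$. If $|Y\setminus X|\ge2$, we are done with $a=x$. Otherwise
$Y\setminus X=\{y\}$, and $Y\subsetneq X-x+y$ implies $|X\setminus Y|\ge2$. The only member
contained in $(X\cup Y)-y$ is $X$. So we can swap $X$ and $Y$ and take $a=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
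Assume (2). For matroid games with subadditive costs and delays, a polynomial-time
reduction with loss $1$ is given in~\cite[Section~3]{HHHS}. For series-parallel clutters it
is given by Theorem~\ref{thm:paths}(2). Applying the reduction to an optimal profile
yields~(1).

Now assume that (2) fails. By Lemma~\ref{lem:gurvich}, some clutter in $\cC$ has a member
$B$ and a minimal transversal $T$ with $B\cap T=\{e_1,\dots,e_r\}$ and $r\ge2$. Give this
clutter to a player $0$. Let $m_0$ be the size of its ground set and
$\varepsilon=1/(3m_0)$. The elements $e_1,\dots,e_r$ cost $1$, those of $B\setminus T$ cost
$0$, those of $T\setminus B$ cost $r+1$, and all others cost $\varepsilon$.

Some clutter in $\cC$ is not matroidal. Choose $X,Y,a,f,f'$ for it as in
Lemma~\ref{lem:exchange}. For $j=1,\dots,r-1$, give player $j$ a copy in which $f=e_j$,
$f'=e_{j+1}$, and all other elements are private. Among the private elements, $a$ costs
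$1$, the others in $X\cup Y$ cost $0$, and those outside $X\cup Y$ cost $r+1$.

If player $0$ plays $B$ and all others play $Y$, the cost is $r$. So an optimal profile
uses no element of cost $r+1$. Let $J$ be the set of elements of $\{e_1,\dots,e_r\}$ that
it uses. As $T$ is a transversal, $J\ne\emptyset$. At most $|J|-1$ of the pairs
$\{e_j,e_{j+1}\}$ lie in $J$, so at least $r-|J|$ players use their copy of $a$. This
already accounts for cost $r$. Hence player $0$ uses no element of cost $\varepsilon$. Her
strategy is thus contained in $B$, and so it equals $B$.

Suppose that this profile is a PNE. Each player $j\ge1$ pays at most $1$, as she can switch
to $X$. By minimality of $T$, player $0$ has strategies $B_1,B_2$ with $B_l\cap T=\{e_l\}$.
All elements of $B_l\setminus B$ cost $\varepsilon$. By~\eqref{eq:NE}, she pays at most
$\varepsilon m_0=\frac13$ on $\{e_1,\dots,e_r\}\setminus\{e_l\}$, for $l=1$ and for $l=2$.
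So the shares on $e_1,\dots,e_r$ sum to at most $r-1+\frac23$, although these resources
cost $r$. This contradiction shows that (1) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARV}
H. Ackermann, H. R\"oglin, and B. V\"ocking.
On the impact of combinatorial structure on congestion games.
\emph{J. ACM}, 55(6), Article 25, 2008.

\bibitem{ADKTWR}
E. Anshelevich, A. Dasgupta, J. Kleinberg, \'E. Tardos, T. Wexler, and T. Roughgarden.
The price of stability for network design with fair cost allocation.
\emph{SIAM J. Comput.}, 38(4):1602--1623, 2008.

\bibitem{CRV}
H.-L. Chen, T. Roughgarden, and G. Valiant.
Designing network protocols for good equilibria.
\emph{SIAM J. Comput.}, 39(5):1799--1832, 2010.

\bibitem{Duf}
R. J. Duffin.
Topology of series-parallel networks.
\emph{J. Math. Anal. Appl.}, 10:303--318, 1965.

\bibitem{FH}
P. von Falkenhausen and T. Harks.
Optimal cost sharing for resource selection games.
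\emph{Math. Oper. Res.}, 38(1):184--208, 2013.

\bibitem{Gur}
V. A. Gurvich.
On repetition-free Boolean functions (in Russian).
\emph{Uspekhi Mat. Nauk}, 32(1):183--184, 1977.

\bibitem{HF}
T. Harks and P. von Falkenhausen.
Optimal cost sharing for capacitated facility location games.
\emph{European J. Oper. Res.}, 239(1):187--198, 2014.

\bibitem{HHHS}
T. Harks, M. Hoefer, A. Huber, and M. Surek.
Efficient black-box reductions for separable cost sharing.
arXiv:1802.10351, 2018. Journal version by T. Harks, M. Hoefer, A. Schedel, and M. Surek in
\emph{Math. Oper. Res.}, 46(1):134--158, 2021. Section numbers refer to the arXiv version.

\bibitem{HHS}
T. Harks, A. Huber, and M. Surek.
A characterization of undirected graphs admitting optimal cost shares.
In \emph{Web and Internet Economics (WINE)}, pages 237--251, 2017. arXiv:1704.01983.

\bibitem{HP}
T. Harks and B. Peis.
Resource buying games.
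\emph{Algorithmica}, 70(3):493--512, 2014.

\bibitem{KLNSW}
M. Karchmer, N. Linial, I. Newman, M. Saks, and A. Wigderson.
Combinatorial characterization of read-once formulae.
\emph{Discrete Math.}, 114:275--282, 1993.

\bibitem{MS}
H. Moulin and S. Shenker.
Strategyproof sharing of submodular costs: budget balance versus efficiency.
\emph{Econom. Theory}, 18(3):511--533, 2001.

\bibitem{RGR}
Random group rerouting in network-design games.
Preprint, arXiv:2612.09624, 2026.

\bibitem{Ros}
R. Rosenthal.
A class of games possessing pure-strategy Nash equilibria.
\emph{Int. J. Game Theory}, 2:65--67, 1973.

\bibitem{Syr}
V. Syrgkanis.
The complexity of equilibria in cost sharing games.
In \emph{Internet and Network Economics (WINE)}, pages 366--377, 2010.

\end{thebibliography}
\end{document}
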